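\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{The General Luce Model, Regularity, and Random Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the first-stage choices that admit a regular logit rule in the General Luce Model: they are path-independent and satisfy one acyclicity condition. This removes the threshold assumption from the main theorem of \cite{cp}, and we also remove it from their characterization of regularity for all aligned utilities. We then strengthen regularity to random utility. We determine when every aligned logit rule is a random utility model, and we prove that every partial order admits one that is. For general first-stage choices, no finite list of axioms quantifying over alternatives and menus characterizes the existence of such a rule.
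\end{abstract}

\maketitle

\section{Introduction}

A decision-maker discards some of the available alternatives and draws one of the others with probability proportional to its utility. This extension of the model of \cite{luce} is known as the General Luce Model [GLM]. Its choice probabilities may violate regularity \citep{block}: a new alternative can push several old ones out of consideration, to the benefit of those that stay. We ask which first-stage choices can be paired with a utility function so that this never happens.

\cite{cp} answer the question for General Threshold-Luce Models [GTLM], in which the first stage keeps the alternatives that clear a menu-dependent threshold on a fixed scale. Their Theorem 2 states that a regular logit rule then exists exactly when the first stage is path-independent. They also show by example that the equivalence fails without the threshold assumption.

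We give the answer for all GLMs. Say that a new alternative \emph{displaces} those that it pushes out, provided that some previously selected alternative stays. A regular logit rule exists if and only if the first stage is path-independent and no cycle of displacements has a step at which two or more alternatives are displaced together [Theorem \ref{thm:exist}]. Displacements also tell us when regularity holds for every utility function that respects a given acyclic relation [Theorem \ref{thm:all}]. This second result contains Theorems 1 and 3 of Caliari and Petri as special cases.

The best-known source of regularity is the Random Utility Model [RUM], so it is natural to ask whether the same conditions deliver a RUM. They do not, even within GTLMs [Example \ref{ex:three}]. They do, however, when the first stage maximizes a binary relation: every partial order admits a logit rule that is a RUM [Theorem \ref{thm:poset}]. The geometric utilities that suffice for regularity are inadequate here. With $n$ alternatives, the worst-case ratio between the highest and the lowest utility is of order $2^n$ for regularity [Proposition \ref{prop:spread}], but at least doubly exponential for random utility [Proposition \ref{prop:double}].

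Two further results cover arbitrary first stages. A single additional property characterizes random utility for \emph{all} aligned utilities [Theorem \ref{thm:rumall}]. In contrast, random utility for \emph{some} utility cannot be characterized by any axiom that quantifies over alternatives and menus, a class that includes the usual acyclicity conditions [Theorem \ref{thm:noaxiom}].

\subsection{Related Literature}

GLMs were axiomatized by \cite{ahumada} and \cite{echenique}. The first stage maximizes a partial order in the two-stage Luce model of the latter paper, a semiorder in \cite{horan}, and a weak order in \cite{canon}. With a weak order every logit rule is a RUM. With a partial order this can fail, even if utility increases with the order \citep{flores,horan,ok}. Theorem \ref{thm:poset} shows that the order alone never forces such a failure.

The closest paper is \cite{cp}. Besides the results above, its appendix treats regularity for partial orders by adding one alternative at a time, a reduction that we also use. A remark there points out that conditions for the general case could be obtained from the theory of additive representations \citep{kps}. That theory leads to cancellation conditions on lists of sets. Theorem \ref{thm:exist} shows that one only needs to inspect a directed graph on the alternatives.

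Regularity of a logit rule is close to a weighted form of the law of aggregate demand \citep{hatfield}. Weighted conditions of this kind are used in matching theory, e.g. by \cite{fleiner}. Excluding cycles that contain a strict link is a standard device of revealed preference theory \citep{richter,suzumura}. Finally, impossibility results for axiomatizations go back to \cite{scott}, and \cite{turan} use monadic second-order logic to prove one for belief revision.

\section{Preliminaries}

$X$ is a set of $n$ alternatives, and a menu is a non-empty subset of $X$. First-stage choices are a correspondence $c$ with $\emptyset\neq c(A)\subseteq A$ for every menu $A$. A utility function is a map $u:X\to(0,\infty)$. We write $u(S)=\sum_{x\in S}u(x)$ and abbreviate $A\cup\{w\}$ to $A\cup w$.

\subsection{The General Luce Model}

The logit rule defined by $c$ and $u$ is
$$p_{u|c}(x,A)=\begin{cases} u(x)/u(c(A)) & \text{if } x\in c(A),\\ 0&\text{otherwise.}\end{cases}$$
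A constant $u$ gives the uniform rule $p_{U|c}$. A stochastic choice function $p$ is \textbf{regular} if $p(x,A)\geq p(x,B)$ whenever $x\in A\subseteq B$. We use three properties of $c$, each required for all menus $A\subseteq B$.
\begin{itemize}
\item \textbf{Property $\alpha$:} $c(B)\cap A\subseteq c(A)$.
\item \textbf{Outcast:} if $c(B)\subseteq A$ then $c(A)=c(B)$.
\item \textbf{Property $\theta$:} if $c(A)\cap c(B)\neq\emptyset$ then $|c(A)|\leq|c(B)|$.
\end{itemize}
Path independence \citep{plott} requires $c(A\cup B)=c(c(A)\cup c(B))$ for all menus $A,B$. It is equivalent to $\alpha$ together with Outcast \citep{aizerman,moulin}, and we always use it in this form. The uniform rule is regular if and only if $\alpha$ and $\theta$ hold \citep[Proposition 1]{cp}.

A utility function is \textbf{aligned} with a binary relation $P$ if $xPy$ implies $u(x)>u(y)$. Write $xRy$ if $x\in c(A)$ and $y\in A\setminus c(A)$ for some menu $A$. First-stage choices have a menu-dependent threshold representation exactly when $R$ is acyclic \citep{aleskerov}. A GTLM is therefore a GLM in which $R$ is acyclic and $u$ is aligned with $R$.

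\subsection{A source of examples}

Arrange the alternatives in a list. An \textbf{elimination rule} is a pair $(T,E)$, where $T\neq\emptyset$ and $E$ is a final segment of the list disjoint from $T$. We say that $T$ eliminates $E$, and that a menu $A$ triggers the rule if $T\subseteq A$.

\begin{lemma}\label{lem:rules}
Given a family of elimination rules, let $c(A)$ be $A$ minus the segments of the rules that $A$ triggers. Then $c$ is a path-independent choice correspondence and $R$ is acyclic.
\end{lemma}

\begin{proof}
A smaller menu triggers fewer rules, which gives $\alpha$. If $A$ triggers any rule, let $(T,E)$ be one with the longest segment. Then $c(A)=A\setminus E\supseteq T$. Hence $c(A)\neq\emptyset$, and every menu between $c(A)$ and $A$ triggers the same rule, which gives Outcast. If $xRy$ then $x$ precedes $y$ in the list.
\end{proof}

\section{Regularity without thresholds}

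\subsection{The existence of a regular logit rule}

An alternative that remains selected after an entrant arrives gains from the departures and loses to the entrant. The next definition records the situations in which this comparison arises.

\begin{definition}[Displacement]
An alternative $w$ \textbf{displaces} a non-empty set $S$ if there is a menu $A\not\ni w$ with
$$S=c(A)\setminus c(A\cup w)\qquad\text{and}\qquad c(A)\cap c(A\cup w)\neq\emptyset .$$
We write $wDz$ if $w$ displaces a set containing $z$, and $wD^*z$ if this set can be taken to have at least two elements.
\end{definition}

\begin{definition}[Displacement acyclicity]
No cycle $x_1Dx_2D\cdots Dx_kDx_1$ has a link in $D^*$.
\end{definition}

Cycles of one-for-one replacements are thus allowed. Our main result places no prior restriction on $c$.

\begin{theorem}\label{thm:exist}
Within GLMs, there is a utility function $u$ such that $p_{u|c}$ is regular if and only if $c$ satisfies path independence and displacement acyclicity.

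More generally, let $P$ be any binary relation. There is such a $u$ aligned with $P$ if and only if $c$ is path-independent and no cycle of $D\cup P$ has a link in $D^*\cup P$.
\end{theorem}

The proof rests on a description of all regular logit rules by inequalities with a \emph{single} alternative on the larger side.

\begin{lemma}\label{lem:cone}
$p_{u|c}$ is regular if and only if $c$ is path-independent and
\begin{equation}\label{eq:cone}
u(w)\geq u(S)\quad\text{whenever $w$ displaces $S$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $p=p_{u|c}$ be regular. Property $\alpha$ is immediate. If $c(B)\subseteq A\subseteq B$, then $\sum_{x\in c(B)}p(x,A)\geq\sum_{x\in c(B)}p(x,B)=1$. So $c(A)\subseteq c(B)$, and $\alpha$ gives equality. Hence $c$ is path-independent.

It remains to show that regularity and \eqref{eq:cone} are equivalent for path-independent $c$. Regularity holds if and only if $p(x,A)\geq p(x,A\cup w)$ for all $x\in A$ and $w\notin A$. By $\alpha$, this can fail only for $x\in c(A)\cap c(A\cup w)$, and only if $S=c(A)\setminus c(A\cup w)$ is non-empty. In that case Outcast gives $w\in c(A\cup w)$, and $\alpha$ gives $c(A\cup w)=(c(A)\setminus S)\cup w$. The denominator of the logit rule changes by $u(w)-u(S)$, so the inequality for $x$ holds exactly when $u(w)\geq u(S)$.
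\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The first statement is the case $P=\emptyset$ of the second. Suppose that $u$ is aligned with $P$ and $p_{u|c}$ is regular. By Lemma \ref{lem:cone}, $c$ is path-independent and $wDz$ implies $u(w)\geq u(z)$. Since utilities are positive, $wD^*z$ implies $u(w)>u(z)$. Thus $u$ is constant on every cycle of $D\cup P$, and no link of the cycle is in $D^*\cup P$.

Conversely, let $C_1,\dots,C_r$ be the strongly connected components of the directed graph $D\cup P$, numbered so that no link leads to a higher index. A link inside a component lies on a cycle. Hence every link in $D^*\cup P$ leads to a strictly lower index. Set $u=n^i$ on $C_i$, so that $u$ is aligned with $P$. Let $w\in C_i$ displace $S$. If $S$ is a singleton, then $u(S)\leq n^i$. Otherwise $S\subseteq C_1\cup\dots\cup C_{i-1}$, and $u(S)\leq n\cdot n^{i-1}$. So \eqref{eq:cone} holds.
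\end{proof}

\begin{remark}\label{rem:special}
Under path independence, an alternative that displaces a set is itself selected, so $D\subseteq R$. If $R$ is acyclic, the cycle condition for $P=R$ is automatic, and we recover Theorem 2 of \cite{cp}. If $c$ maximizes an acyclic relation $\succ$, then $D$ is contained in $\succ$, and we recover their existence result for partial orders.
\end{remark}

In our first example, neither a constant nor an injective utility function yields regularity, but others do. The second explains the counterexample of Caliari and Petri.

\begin{example}
Let $X=\{1,2,3,4,a,b\}$. The alternatives $a$ and $b$ are selected whenever available. If $b$ is available, no number is selected. Otherwise the smallest and the largest available numbers are. These choices are path-independent, they violate $\theta$, and $R$ is cyclic because $2R3$ and $3R2$. The only simple cycle of $D$ joins $2$ and $3$, and only $b$ displaces two alternatives at once. The logit rule is regular exactly when
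$$u(2)=u(3)\leq\min\{u(1),u(4)\}\qquad\text{and}\qquad u(b)\geq u(1)+u(4).$$
\end{example}

\begin{example}
Up to relabeling, the path-independent correspondence in the appendix of \cite{cp} has
$$c(yzv)=yzv,\quad c(xyzv)=xz,\quad c(xtv)=xt,\quad c(xytv)=yt.$$
Thus $xD^*y$ and $yDx$, and no logit rule is regular.
\end{example}

\subsection{Regularity for all aligned utilities}

Suppose that an acyclic relation $P$ summarizes what is known about the utility function, and let $P^+$ be its transitive closure. We ask when this knowledge guarantees regularity.

\begin{theorem}\label{thm:all}
Within GLMs, let $P$ be acyclic. Then $p_{u|c}$ is regular for all $u$ aligned with $P$ if and only if $c$ satisfies $\alpha$ and $\theta$, and $D\subseteq P^+$.
\end{theorem}

\begin{proof}
If $\alpha$ and $\theta$ hold, the uniform rule is regular. By Lemma \ref{lem:cone}, $c$ is then path-independent and every displaced set is a singleton. If also $D\subseteq P^+$, every aligned $u$ satisfies \eqref{eq:cone}.

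Conversely, if $u$ is aligned then so is $1+\varepsilon u$ for every $\varepsilon>0$. Letting $\varepsilon\to0$ shows that the uniform rule is regular, so $\alpha$ and $\theta$ hold. Suppose that $wDz$ but not $wP^+z$. Then $P\cup\{(z,w)\}$ is acyclic, and a utility function aligned with it violates \eqref{eq:cone}.
\end{proof}

For $P=R$ the inclusion is automatic by Remark \ref{rem:special}, which gives Theorem 3 of \cite{cp}. For $P=\emptyset$ it says that nothing is ever displaced. Under $\alpha$ this is Sen's property $\beta$, which gives their Theorem 1.

\subsection{The spread of the utility function}

Call $\max u/\min u$ the \textbf{spread} of $u$. We determine, within a factor of four, the spread that regularity can require.

\begin{proposition}\label{prop:spread}
Let $n\geq4$.
\begin{enumerate}
\item If $c$ admits a regular logit rule, there is a pointwise least $u^*\geq1$ such that $p_{u^*|c}$ is regular. Its values are integers no larger than $2^{n-2}$.
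\item There is a path-independent $c$, with $R$ acyclic, for which every regular logit rule has spread at least $2^{n-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Number the components of $D$ as in the proof of Theorem \ref{thm:exist}. Recursively, let $u^*$ on $C_i$ be the maximum of $1$ and the numbers $u^*(S)$, where $S\subseteq C_1\cup\dots\cup C_{i-1}$ is displaced by a member of $C_i$. Any other set displaced by a member of $C_i$ is a singleton in $C_i$, so \eqref{eq:cone} holds. Every solution $u\geq1$ of \eqref{eq:cone} is constant on components, and induction gives $u\geq u^*$.

Let the first $i$ components have $n_i$ elements and total utility $\sigma_i$. Then $\sigma_1=n_1$, and $u^*\leq\sigma_i$ on $C_{i+1}$. Hence $\sigma_{i+1}\leq(1+|C_{i+1}|)\sigma_i\leq2^{|C_{i+1}|}\sigma_i$. It follows that $\sigma_i\leq2^{n_i-1}$ and $u^*\leq2^{n-2}$.

(2) Take the first $n$ terms of the list $s,b_0,a_1,b_1,a_2,b_2,\dots$. For each $x$ from the third term on, let $T(x)$ eliminate the set $E(x)$ of alternatives after $x$, where
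$$T(a_i)=\{b_{i-1},a_1,\dots,a_i\},\qquad T(b_i)=\{s,a_1,\dots,a_{i-1},b_i\}.$$
Lemma \ref{lem:rules} applies. Suppose that $E(x)\neq\emptyset$ and let $A=(T(x)\setminus x)\cup E(x)$. If $x=a_i$, then $A$ omits $s$, $a_i$ and all $b_j$ with $j<i-1$. If $x=b_i$, it omits $a_i$ and all $b_j$ with $j\leq i$. In both cases $A$ triggers no rule. Every rule triggered by $A\cup x$ therefore uses $x$, and its segment lies in $E(x)$. So $c(A)=A$ and $c(A\cup x)=T(x)$, and regularity requires $u(x)\geq u(E(x))$. By induction, the last $j\leq n-2$ alternatives have total utility at least $2^{j-1}\min u$. Hence $u(a_1)\geq2^{n-4}\min u$.
\end{proof}

\section{Application: random utility}

A stochastic choice function $p$ is a RUM if there is a random linear order on $X$ such that $p(x,A)$ is the probability that $x$ is best in $A$. For $x\in A\subseteq L$, let
$$q(x,A,L)=\sum_{A\subseteq B\subseteq L}(-1)^{|B\setminus A|}p(x,B).$$
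In a RUM this is the probability that $x$ is best in $A$ and below every member of $L\setminus A$, so it is non-negative. We use the following converse.

\begin{claim}[\citealp{falmagne}]\label{cl:falmagne}
If $q(x,A,X)\geq0$ for all menus $A$ and all $x\in A$, then $p$ is a RUM.
\end{claim}

Many of these sums vanish. Call a menu $K\subseteq L$ \textbf{closed in $L$} if $w\in c(K\cup w)$ for all $w\in L\setminus K$.\footnote{For path-independent $c$, these are the non-empty closed sets of the associated convex geometry on $L$ \citep{koshevoy}.}

\begin{lemma}\label{lem:closed}
Let $c$ be path-independent. Then $p_{u|c}$ is a RUM if $q(x,K,X)\geq0$ whenever $K$ is closed in $X$ and $x\in c(K)$.
\end{lemma}

\begin{proof}
If $x\notin c(K)$, every term of $q(x,K,X)$ is zero by $\alpha$. If $w\notin K$ and $w\notin c(K\cup w)$, then $\alpha$ and Outcast give $c(B\cup w)=c(B)$ for all $B\supseteq K$, and the terms cancel in pairs. Apply Claim \ref{cl:falmagne}.
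\end{proof}

The next example shows that regularity cannot simply be replaced by random utility in Theorems \ref{thm:exist} and \ref{thm:all}.

\begin{example}\label{ex:three}
Let $X=\{a,b,d,x\}$, $c(X)=\{a,b,d\}$, and $c(A)=A$ for $A\neq X$. Here $R$ is acyclic and every aligned logit rule is regular. Take any $u$, assume by symmetry that $u(a)\geq u(b),u(d)$, and put $s=u(x)+u(a)$. Then
\begin{equation}\label{eq:square}
\frac{q(x,\{x,a\},X)}{u(x)}=\frac1s-\frac1{s+u(b)}-\frac1{s+u(d)}=\frac{u(b)u(d)-s^2}{s(s+u(b))(s+u(d))}.
\end{equation}
This is negative, so no logit rule is a RUM.
\end{example}

\subsection{Partial orders}

We say that $c$ maximizes $\succ$ if $c(A)$ is always the set of $x\in A$ such that $y\succ x$ for no $y\in A$. For these first stages the gap in Example \ref{ex:three} disappears.

\begin{theorem}\label{thm:poset}
Let $c$ maximize an acyclic relation $\succ$. The following are equivalent:
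\begin{itemize}
\item[(i)] $c$ is path-independent;
\item[(ii)] $p_{u|c}$ is regular for some $u$;
\item[(iii)] $p_{u|c}$ is a RUM for some $u$.
\end{itemize}
In (iii), $u$ can be aligned with any prescribed linear extension of $\succ$. In particular, it can be aligned with $R$ if $R$ is acyclic.
\end{theorem}

The proof adds alternatives from best to worst, giving each a very small utility. Each step differentiates the choice probabilities once, so the induction has to carry higher powers of their denominators.

\begin{proof}
Every RUM is regular, and (ii) implies (i) by Lemma \ref{lem:cone}. Assume (i). If $x\succ y\succ z$, then $c(\{x,y,z\})=\{x\}$, and Outcast gives $x\succ z$. So $\succ$ is a strict partial order. The menus closed in $X$ are its non-empty \emph{lower sets}: those that contain everything below each of their members.

Let $g(B)=u(c(B))$. For non-empty lower sets $K\subseteq L$ and integers $k\geq1$, define
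$$M_k(K,L)=\sum_{K\subseteq B\subseteq L}(-1)^{|B\setminus K|}g(B)^{-k}.$$
We prove the following statement by induction on $n$.

\smallskip
\noindent $(*)$ \emph{For every $m\geq1$ there is a $u$, aligned with the given linear extension, such that $M_k(K,L)>0$ for all $k\leq m$ and all non-empty lower sets $K\subseteq L$.}
\smallskip

The case $n=1$ is clear. Otherwise let $y$ be the worst alternative in the linear extension, and let $V=\{z:z\succ y\}$. Choose $u$ on $X\setminus y$ by applying $(*)$ with $m+1$, and denote the resulting sums by $M'_k$. Set $u(y)=\varepsilon$. For non-empty $B\subseteq X\setminus y$, we have $g(B\cup y)=g(B)+\varepsilon$ if $B\cap V=\emptyset$, and $g(B\cup y)=g(B)$ otherwise. We let $\varepsilon\to0$ in four cases.

\smallskip
\noindent Case 1: $y\notin L$. Then $M_k(K,L)=M'_k(K,L)>0$.

\smallskip
\noindent Case 2: $K=\{y\}$. The term $B=K$ equals $\varepsilon^{-k}$, and the other terms stay bounded.

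\smallskip
\noindent Case 3: $y\in K\neq\{y\}$. Then $M_k(K,L)\to M'_k(K\setminus y,L\setminus y)>0$.

\smallskip
\noindent Case 4: $y\in L\setminus K$. Since $K$ is a lower set, $K\cap V=\emptyset$. By transitivity, $L'=L\setminus(V\cup y)$ is a lower set of $X\setminus y$, and it contains $K$. Pairing $B$ with $B\cup y$ gives
\begin{align*}
M_k(K,L)&=\sum_{K\subseteq B\subseteq L'}(-1)^{|B\setminus K|}\left[g(B)^{-k}-(g(B)+\varepsilon)^{-k}\right]\\
&=k\varepsilon M'_{k+1}(K,L')+O(\varepsilon^2).
\end{align*}

There are finitely many sums, so all are positive for some $\varepsilon$ below every other utility. This proves $(*)$.

Now take $m=1$. Let $K$ be a lower set and $x\in c(K)$. The set $L_x=\{z:z\not\succ x\}$ is a lower set containing $K$, and $x$ is selected from $B\supseteq K$ exactly when $B\subseteq L_x$. Hence $q(x,K,X)=u(x)M_1(K,L_x)>0$, and Lemma \ref{lem:closed} gives (iii). The last assertion holds because $x\succ y$ implies $xRy$.
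\end{proof}

The utilities in this proof fall very quickly. They have to.

\begin{proposition}\label{prop:double}
For every $h\geq2$ there is a partial order on $4h$ alternatives for which every logit rule that is a RUM has spread at least $2^{2^{h-2}}$.
\end{proposition}

\begin{proof}
Take two towers, each with $h$ layers of two alternatives. An alternative is above exactly those in the lower layers of its own tower. Let $x$ have the highest utility, normalized to $1$. Let $t_1,\dots,t_h$ be the total utilities of the layers of the other tower, from top to bottom. Let $A$ consist of $x$ and layer $i+1$, and let $L$ also contain layer $i$, whose utilities are $a$ and $b$. Then $q(x,A,L)\geq0$ and convexity give
$$\frac1{1+t_{i+1}}\geq\frac1{1+a}+\frac1{1+b}-\frac1{1+t_i}\geq\frac4{2+t_i}-\frac1{1+t_i}.$$
Rearranging, $t_{i+1}\leq t_i^2/(2+3t_i)$. Since $t_1\leq2$, we get $t_2\leq1/2$. Since $t_{i+1}\leq t_i^2$, we get $t_h\leq2^{-2^{h-2}}$.
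\end{proof}

\subsection{Random utility for all aligned utilities}

We return to arbitrary first stages. Property $\theta$ says that the selection does not shrink as long as one of its members stays. The next property says that it grows by diminishing increments, and that an alternative that withstands two entrants separately withstands them together.

\begin{definition}[Property $\kappa$]
Let $|c(A)|\geq2$ and let $z,w\notin A$ be distinct. If $x\in c(A\cup z)\cap c(A\cup w)$, then $x\in c(A\cup\{z,w\})$ and
$$|c(A)|+|c(A\cup\{z,w\})|\leq|c(A\cup z)|+|c(A\cup w)|.$$
\end{definition}

\begin{theorem}\label{thm:rumall}
Within GLMs, let $P$ be acyclic. Then $p_{u|c}$ is a RUM for all $u$ aligned with $P$ if and only if $c$ satisfies $\alpha$, $\theta$ and $\kappa$, and $D\subseteq P^+$. Moreover, under $\alpha$, $\theta$ and $\kappa$, every regular logit rule is a RUM.
\end{theorem}

Within GTLMs, the condition reduces to $\alpha$, $\theta$ and $\kappa$ by Remark \ref{rem:special}.

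\begin{proof}
Suppose that every aligned rule is a RUM. Theorem \ref{thm:all} gives $\alpha$, $\theta$ and $D\subseteq P^+$. The uniform rule is a limit of aligned rules, so its sums $q$ are non-negative. Take $A,z,w,x$ as in $\kappa$, and put $k=|c(A)|\geq2$ and $L=A\cup\{z,w\}$. By $\alpha$ and $\theta$, an entrant that leaves $x$ selected raises the size of the selection by $0$ or $1$. If $x\notin c(L)$, then $q(x,A,L)\leq\frac1k-\frac2{k+1}<0$. If $x\in c(L)$ and the inequality in $\kappa$ fails, the selections from $A$, $A\cup z$, $A\cup w$ and $L$ have sizes $k,k,k,k+1$, and $q(x,A,L)=\frac1{k+1}-\frac1k<0$. Thus $\kappa$ holds.

By Theorem \ref{thm:all}, it remains to prove the last assertion. Assume $\alpha$, $\theta$ and $\kappa$, and let $p=p_{u|c}$ be regular. By Lemma \ref{lem:cone}, Outcast and \eqref{eq:cone} hold.

\smallskip
\noindent Step 1. \emph{Let $y\in c(A)$, $|c(A)|\geq2$ and $B\supseteq A$. Then $y\in c(B)$ if and only if $y\in c(A\cup z)$ for all $z\in B\setminus A$.} One direction is $\alpha$. For the other, use induction on $|B\setminus A|$, the cases $0$ and $1$ being trivial. Take distinct $z,w\in B\setminus A$ and let $A'=B\setminus\{z,w\}$. By induction $y$ is selected from $A'$, $A'\cup z$ and $A'\cup w$. Property $\theta$ gives $|c(A')|\geq2$, and $\kappa$ gives $y\in c(B)$.

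\smallskip
\noindent Step 2. Fix $x$. Place each $y\neq x$ in $Y^-$, $Y^+$ or $Y$ according as $c(\{x,y\})$ is $\{x\}$, $\{y\}$ or $\{x,y\}$. By $\alpha$ and Outcast, members of $Y^-$ do not affect the selection from a menu containing $x$, while any member of $Y^+$ excludes $x$. For $y,z\in Y$, write $y\sim z$ if $x\in c(\{x,y,z\})$. Step 1, applied to $x\in c(\{x,y\})$, and $\alpha$ show that $\sim$ is an equivalence relation. They also show that, for non-empty $B\subseteq Y$, we have $x\in c(B\cup x)$ if and only if $B$ lies in one class.

Within a class, write $z\succ y$ if $y\notin c(\{x,y,z\})$. By Step 1, for $B$ in that class, $c(B\cup x)$ consists of $x$ and the $\succ$-maximal members of $B$. The relation $\succ$ is irreflexive. It is also transitive: if $z\succ y\succ t$, then $c(\{x,z,y,t\})$ omits $y$ and $t$, and Outcast gives $z\succ t$. By $\theta$, no alternative is above two incomparable ones. By $\kappa$, no $y$ is below two incomparable ones, since adding them to $\{x,y\}$ would give selections of sizes $2,2,2,3$. Each class is therefore a union of mutually incomparable chains. If $z\succ y$, then $z$ displaces $\{y\}$, so $u(z)\geq u(y)$.

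\smallskip
\noindent Step 3. We construct a random set $Z\subseteq X\setminus x$ such that
\begin{equation}\label{eq:Z}
p(x,B)=\Pr(B\cap Z=\emptyset)\quad\text{for all }B\ni x.
\end{equation}
Inclusion-exclusion then gives $q(x,A,X)=\Pr(Z=X\setminus A)\geq0$, and Claim \ref{cl:falmagne} completes the proof. Let $Z$ always contain $Y^+$ and avoid $Y^-$. It suffices to define $Z\cap Y$ and check \eqref{eq:Z} for $B\subseteq Y\cup x$.

\smallskip
\noindent Case 1: there is at most one class. Take independent standard exponential variables $\xi$ and $\xi_H$, one for each chain $H$. Put $y\in H$ in $Z$ if $\xi_H/u(y)<\xi/u(x)$. With the maximum over an empty set equal to zero,
$$\Pr(B\cap Z=\emptyset)=\frac{u(x)}{u(x)+\sum_H\max_{y\in B\cap H}u(y)}=p(x,B).$$

\noindent Case 2: there are at least two classes. If $y\not\sim z$, Outcast forces $c(\{x,y,z\})=\{y,z\}$. Thus every $y\in Y$ displaces $\{x\}$, and $\pi(y)=u(x)/(u(x)+u(y))\leq1/2$.

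Suppose that there are three or more chains in all. Then we can pick $y,y'$ from different chains and $z$ equivalent to neither. Both $y$ and $y'$ are selected from $\{x,y,y'\}$, so Step 1 gives $c(\{x,y,y',z\})=\{y,y',z\}$. Adding $y$ and $y'$ to $\{x,z\}$ thus keeps $z$ selected and gives sizes $2,2,2,3$, contrary to $\kappa$. So there are exactly two classes, and each is a chain.

Let $\eta$ be uniform on $[0,1]$. Put $y$ from the first chain in $Z$ if $\eta\geq\pi(y)$, and $y$ from the second if $1-\eta\geq\pi(y)$. If $B$ meets both chains, both sides of \eqref{eq:Z} are zero. If it meets exactly one, both equal $\min_{y\in B\cap Y}\pi(y)$. If it meets neither, both equal one.
\end{proof}

\subsection{The limits of axiomatization}

One question is left: which first stages admit \emph{some} logit rule that is a RUM? One might hope to strengthen displacement acyclicity until it gives the answer. We show that this is impossible.

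\begin{definition}[Menu axiom]
A \textbf{menu axiom} is a finite sentence built from the statements $x=y$, $x\in A$ and $x\in c(A)$, using logical connectives and quantifiers over alternatives and over sets of alternatives. We set $c(\emptyset)=\emptyset$.
\end{definition}

A finite list of menu axioms is again one. Path independence is a menu axiom. So are the acyclicity of $R$ and displacement acyclicity, since $y$ can be reached from $x$ exactly when it belongs to every set that contains $x$ and is closed under the relation. The conjunction of $\alpha$ and $\theta$ is one as well: by Lemma \ref{lem:cone}, it says that $c$ is path-independent and $D^*$ is empty.

\begin{theorem}\label{thm:noaxiom}
No menu axiom characterizes, over all finite $X$, the first-stage choices $c$ such that $p_{u|c}$ is a RUM for some $u$. This remains true among path-independent $c$ with $R$ acyclic, whether or not $u$ must be aligned with $R$.
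\end{theorem}

The reason is that random utility can depend on which of two numbers is larger. For $m,\ell\geq2$, list the alternatives as
$$z,\ w_0,\ w_1,\ a_1,\dots,a_m,\ w_2,\dots,w_\ell,\ v,$$
and define $c_{m,\ell}$ by the following elimination rules:
\begin{itemize}
\item $\{z,w_1\}$ eliminates all alternatives after $w_1$;
\item each of $\{z\},\{a_1\},\dots,\{a_m\}$ eliminates $\{w_\ell,v\}$;
\item each pair $\{w_i,w_j\}$ with $|i-j|\geq2$ eliminates $\{v\}$.
\end{itemize}
By Lemma \ref{lem:rules}, $c_{m,\ell}$ is path-independent and $R$ is acyclic.

\begin{lemma}\label{lem:count}
If $\ell\leq m$, no logit rule for $c_{m,\ell}$ is a RUM. If $\ell>m$, some logit rule aligned with $R$ is a RUM.
\end{lemma}

\begin{proof}
See Appendix \ref{app:proof}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noaxiom}]
We use the theorem of \cite{buchi} and \cite{elgot}: a set of finite words is recognized by a finite automaton if and only if it is defined by a monadic second-order sentence. Such a sentence quantifies over positions and sets of positions, and may refer to their order and their letters.

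Identify the listed alternatives with the positions of the word $000\,1^m0^\ell$. The first three positions are $z,w_0,w_1$, and the last two are $w_\ell,v$. The $a_i$ are the ones. The $w_i$ are the zeros other than the first and the last, and $|i-j|\geq2$ exactly when another such zero lies between $w_i$ and $w_j$. Hence a single formula about words, independent of $m$ and $\ell$, expresses $x\in c_{m,\ell}(A)$. Substituting it turns any menu axiom into a monadic second-order sentence.

The words $000\,1^m0^\ell$ with $m,\ell\geq2$ are recognized by a finite automaton. If a characterizing axiom existed, Lemma \ref{lem:count} would imply the same for $\{000\,1^m0^\ell:\ell>m\geq2\}$. But a deterministic finite automaton is in the same state after reading $000\,1^m$ and $000\,1^{m'}$ for some $2\leq m<m'$. Appending $0^{m+1}$ gives one word that it must accept and one that it must reject, a contradiction.
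\end{proof}

\section{Concluding remarks on ordinal and cardinal restrictions}

Regularity only requires an entrant to be worth at least as much as what it displaces. Such requirements can be met by raising utilities from the bottom up, unless they run in a cycle. This is why an ordinal condition settles the existence question for all GLMs. Random utility also bounds \emph{products} of utilities, from below in Example \ref{ex:three} and from above in Proposition \ref{prop:double}. For partial orders the bounds can always be met, but in general they compete, as Lemma \ref{lem:count} shows. Theorem \ref{thm:noaxiom} does not exclude criteria that count or use arithmetic, and we do not determine the computational complexity of deciding whether some logit rule is a RUM.

\appendix

\section{Omitted Proofs}\label{app:proof}

\subsection{Proof of Lemma \ref{lem:count}}

Write $c=c_{m,\ell}$, $y=w_\ell$ and $F=\{a_1,\dots,a_m\}$. We use repeatedly that $1/s=\int_0^\infty e^{-st}\,dt$.

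\medskip
\noindent\textbf{Necessity.} Let $p_{u|c}$ be a RUM. Normalize $u(w_0)=1$ and put $r=u(w_1)$. Adding $w_1$ to $F\cup z$ displaces $F$, and adding $a_1$ to $\{w_0,y\}$ displaces $\{y\}$. So $u(y)\leq u(F)\leq r$.

For $0<i<\ell$ we have $q(v,\{v,w_i\},\{v,w_{i-1},w_i,w_{i+1}\})\geq0$. By the identity in \eqref{eq:square}, $u(w_{i-1})u(w_{i+1})>u(w_i)^2$. The ratios $u(w_{i+1})/u(w_i)$ therefore increase strictly, and $u(y)>r^\ell$. Together with $u(y)\leq r$, this gives $r<1$ and $u(y)<1$.

Next, $q(w_0,\{w_0,y\},F\cup\{w_0,y\})\geq0$ is the first inequality in
$$\frac{u(y)}{1+u(y)}\leq\int_0^\infty e^{-t}\prod_{i=1}^m\big(1-e^{-u(a_i)t}\big)\,dt\leq m!\prod_{i=1}^m u(a_i)\leq m!\Big(\frac rm\Big)^m\leq\frac{r^m}2 .$$
The others use $1-e^{-s}\leq s$, the inequality of arithmetic and geometric means, and $m\geq2$. Hence $r^\ell<u(y)\leq r^m$, and $\ell>m$.

\medskip
\noindent\textbf{Sufficiency.} Let $\ell>m$. Set $W=\{w_0,\dots,w_{\ell-1}\}$, $X_1=W\cup F\cup y$ and $X_2=X_1\cup v$. Call $u$ \emph{strict on $L$} if $q(x,K,L)>0$ whenever $K$ is closed in $L$ and $x\in c(K)$. We define $u$ first on $X_1$, then at $v$, and last at $z$.

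\smallskip
\noindent Step 1: $X_1$. Fix $\lambda\in(0,1)$ with $\ell^\lambda>m$. For small $\delta>0$, set
$$u(w_i)=\delta^{\,i^\lambda}\quad(0\leq i\leq\ell),\qquad u(a_j)=a=\frac{\delta}{m+1}\quad(1\leq j\leq m).$$
Put $b=(1-e^{-a})^m$, which is of order $\delta^m$, and $E=F\cup\{w_2,\dots,w_{\ell-1}\}$. Fix $\delta<1$ so small that
\begin{equation}\label{eq:small}
u(W)\leq2,\qquad u(E)<u(w_1),\qquad u(y)<a,\qquad u(y)<e^{-4}\big(b-2u(y)\big).
\end{equation}
Strict concavity of $i\mapsto i^\lambda$ gives
\begin{equation}\label{eq:logconvex}
u(w_{i-1})u(w_{i+1})>u(w_i)^2\qquad(0<i<\ell).
\end{equation}

On $X_1$, the only elimination is that of $y$ by a member of $F$. Let $K$ be closed in $X_1$ and $x\in c(K)$. Summing separately over $W$ and over $F\cup y$ gives
$$q(x,K,X_1)=u(x)\int_0^\infty e^{-u(K\cap W)t}\,\varphi(t)H(t)\,dt,\qquad\varphi(t)=\prod_{w\in W\setminus K}\big(1-e^{-u(w)t}\big),$$
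where, with $j=|K\cap F|$,
$$H(t)=\begin{cases}
e^{-jat}(1-e^{-at})^{m-j}&\text{if } j\geq1\text{ (so that }y\in K),\\
1-e^{-u(y)t}&\text{if } j=0,\ y\notin K,\\
e^{-u(y)t}&\text{if } j=0,\ x=y,\\
(1-e^{-at})^m-(1-e^{-u(y)t})&\text{if } j=0,\ y\in K,\ x\neq y.
\end{cases}$$
Positivity is clear in the first three cases. In the last, $(1-e^{-at})^m$ is the probability that each of $m$ independent Poisson processes of rate $a$ has an arrival by time $t$. This happens, in particular, if all have an arrival in the same one of the first $\lfloor t\rfloor$ unit intervals. So for $t\geq1$,
$$(1-e^{-at})^m\geq1-(1-b)^{\lfloor t\rfloor}\geq1-e^{-bt/2}.$$
Since $u(y)<b/2$, we have $H\geq0$ on $[1,\infty)$. Also $H\geq b-2u(y)$ on $[1,2]$ and $H\geq-u(y)$ on $[0,1]$. As $\varphi$ is non-decreasing and $u(K\cap W)\leq2$, the integral is at least
$$\varphi(1)\left[e^{-4}\big(b-2u(y)\big)-u(y)\right]>0 .$$
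Thus $u$ is strict on $X_1$.

\smallskip
\noindent Step 2: adding $v$. The alternative $v$ never affects the selection of the others. For $B\subseteq X_1$, it is selected from $B\cup v$ exactly when $B$ belongs to the family $\Delta$ consisting of $\emptyset$, the singletons $\{w_i\}$ and the pairs $\{w_i,w_{i+1}\}$. In that case all of $B$ is selected too. For non-empty $J\in\Delta$ and $k\in\{1,2\}$, let
$$N_k(J)=\sum_{J\subseteq B\in\Delta}(-1)^{|B\setminus J|}u(B)^{-k}.$$
This is clearly positive if $J$ is a pair, $\{w_0\}$ or $\{w_\ell\}$. For $J=\{w_i\}$ with $0<i<\ell$, positivity means that
$$\Big(\frac{u(w_i)}{u(w_i)+u(w_{i-1})}\Big)^k+\Big(\frac{u(w_i)}{u(w_i)+u(w_{i+1})}\Big)^k<1 .$$
For $k=1$ this is \eqref{eq:logconvex}, and the case $k=2$ follows.

Set $u(v)=\varepsilon$. Let $K$ be closed in $X_2$ and $x\in c(K)$. As $\varepsilon\to0$, there are four cases.
\begin{itemize}
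\item If $v\in K$ and $x\neq v$, then $K\setminus v$ is closed in $X_1$, and $q(x,K,X_2)\to q(x,K\setminus v,X_1)>0$.
\item If $K=\{v\}$, then $q(v,K,X_2)\to1$.
\item If $x=v$ and $K\neq\{v\}$, then $K\setminus v\in\Delta$ and $q(v,K,X_2)=\varepsilon N_1(K\setminus v)+O(\varepsilon^2)$.
\item If $v\notin K$, then $K\in\Delta$ because $K$ is closed. Pairing $B$ with $B\cup v$ gives $q(x,K,X_2)=\varepsilon u(x)N_2(K)+O(\varepsilon^2)$.
\end{itemize}
We can therefore fix $\varepsilon<u(y)$ such that $u$ is strict on $X_2$.

\smallskip
\noindent Step 3: adding $z$. Let $K$ be closed in $X$ and $x\in c(K)$. Suppose first that $z\notin K$. Then $K$ is closed in $X_2$. Since $z$ is selected whenever available, $q(x,K,X)\to q(x,K,X_2)>0$ as $u(z)\to\infty$. Fix $u(z)>1$ so large that all these sums are positive.

If $z\in K$, then $q(x,K,X)$ involves only menus that contain $z$. It is enough to find a RUM that agrees with $p_{u|c}$ on those menus. There, $y$ and $v$ are never selected, $w_1$ eliminates $E$, and nothing else is eliminated. Give each $e\in E\cup\{z,w_0\}$ an independent exponential time with rate $u(e)$. Give $w_1$ the minimum of the times in $E$ and of one more independent exponential time, with rate $u(w_1)-u(E)>0$. The time of $w_1$ is then exponential with rate $u(w_1)$ and independent of those of $z$ and $w_0$. Rank earlier times higher, break ties in favor of $w_1$, and rank $y$ and $v$ last. This random order has the required choice probabilities.

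By Lemma \ref{lem:closed}, $p_{u|c}$ is a RUM. Finally, the rules use only the segments $\{v\}$, $\{y,v\}$ and $E\cup\{y,v\}$. By \eqref{eq:small} and the choices of $u(v)$ and $u(z)$, every alternative outside one of these segments has higher utility than every alternative inside it. So $u$ is aligned with $R$. \qed

\end{document}
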